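\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Localized Conformal Prediction:\\ Short Proofs of Marginal and Conditional Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guan's localized conformal prediction has finite-sample marginal coverage for every data distribution, and asymptotic conditional coverage under regularity assumptions. We give short, self-contained proofs of both theorems at full strength. The marginal theorem follows from one transposition and one expectation, with no conditioning and no reduction to full conformal prediction. The conditional theorem follows from one second-moment estimate, with no exponential inequality and no uniform control of the local distributions. The same estimate removes a factor $\ln n$ from the bandwidth condition and a factor $\sqrt{\ln n}$ from the known rate.
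\end{abstract}

\section{Introduction}
Let $Z_i=(X_i,Y_i)\in\real^p\times\real$, $i=1,\ldots,n+1$, be i.i.d., and suppose that everything except $Y_{n+1}$ is observed. For a target level $\alpha\in(0,1)$, conformal prediction (CP) produces a set $C(X_{n+1})$ with
\begin{equation}\label{eq:goal}
\bP\{Y_{n+1}\in C(X_{n+1})\}\ge\alpha,
\end{equation}
whatever the distribution of the data \citep{vovk2005}. It assigns a score to each sample and compares the test score with a quantile of all the scores. Localized conformal prediction (LCP), due to \citet{guan}, uses a weighted quantile that favors samples near $X_{n+1}$. Weighting can destroy (\ref{eq:goal}), so LCP replaces the quantile level $\alpha$ by a data-dependent level $\tilde\alpha$. Guan's main theorem (Theorem 2.1 in the arXiv numbering, which we use throughout) says that this restores (\ref{eq:goal}). A second theorem (Theorem 5.2), with a much longer proof, says that under regularity assumptions the coverage given $X_{n+1}=x_0$ tends to $\alpha$.

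The original proof of marginal coverage conditions on the unordered data and computes the conditional coverage by counting permutations. \citet{hore} gave another proof. They show that LCP coincides with full CP for a weighted rank score, and then invoke the validity of full CP. \citet{min} also work with a rank-score form of LCP. This route needs two results, the identification with Guan's rule and the full CP theorem. \citet{son} extend LCP with a fixed score to monotone losses. Their marginal guarantee rests on an in-sample bound and equivariant weights, and a separate proposition identifies their rule with Guan's.

The original proof of conditional coverage controls the weighted ranks of all $n$ calibration samples at once. It uses Chernoff and Hoeffding bounds, a union bound over the samples, a decomposition of the feature space into shells, and the Dvoretzky--Kiefer--Wolfowitz inequality. \citet{min} derive a convergence rate from a general theory, but import the key estimate from Guan's proof. \citet{son} prove conditional exactness under a sup-norm consistency condition, which they verify for a box localizer when $nh^p/\ln n\to\infty$, where $h$ is the bandwidth.

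Both theorems can be reached more directly. The level $\tilde\alpha$ is defined by an inequality, and marginal coverage is the expectation of that inequality. For conditional coverage, it is enough to follow one number, the weight $p_{ii}$ that a sample gives to itself. It bounds the variance of the weighted rank, the influence of the test score, and the gaps between the admissible levels. By Jensen's inequality it also bounds the bias.

The paper contains the following.
\begin{itemize}
\item A direct proof of the marginal theorem, allowing ties, data-dependent scores and data-dependent localizers. The gain here comes from removing steps. The averaging identity that remains is standard in conformal inference \citep{vovk2005,abb}; see \citet{bai} for a recent use in risk control. We do not claim it as new.
\item A second-moment proof of all three conclusions of the conditional theorem, under weaker assumptions. This is the larger simplification.
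\item A finite-sample bound on the conditional coverage error, obtained from the same estimate.
\end{itemize}
The proofs are in the appendices and use no result from the conformal literature. The proof of the main theorem, in Appendix \ref{app:main}, can be read directly after Section \ref{sec:marginal}.

\section{LCP: Marginal coverage by averaging}\label{sec:marginal}
\subsection{Notations}
Write $N=n+1$. The scores are real numbers $V_i=V(Z_i)$, where the function $V$ may depend on the multiset $\{Z_1,\ldots,Z_N\}$. The localizer $H:\real^p\times\real^p\to[0,1]$ satisfies $H(x,x)=1$ and may depend on the multiset $\{X_1,\ldots,X_N\}$. It need not be symmetric. All maps are assumed measurable. Put
\[
H_{ij}=H(X_i,X_j),\qquad p_{ij}=\frac{H_{ij}}{\sum_{k=1}^N H_{ik}},\qquad
\hF_i=\sum_{j=1}^N p_{ij}\delta_{V_j},\qquad
\hF=\sum_{j=1}^n p_{Nj}\delta_{V_j}+p_{NN}\delta_\infty .
\]
The admissible levels form the finite set $\Gamma=\{\sum_{j\in J}p_{ij}: 1\le i\le N,\ J\subseteq\{1,\ldots,N\}\}$, which contains $0$ and $1$.

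The level-$a$ quantile of a distribution $\mF$ is $Q(a;\mF)=\inf\{t\in\real:\mF((-\infty,t])\ge a\}$, with $\inf\emptyset=\infty$. Thus $Q(a;\mF)<v$ means that $\mF((-\infty,t])\ge a$ for some $t<v$. When $\mF$ has finite support, this says
\begin{equation}\label{eq:quantile}
v\le Q(a;\mF)\iff \mF((-\infty,v))<a .
\end{equation}

\subsection{The marginal coverage guarantee}
The fraction of samples covered by their own local quantile at level $a$ is
\[
G(a)=\frac1N\sum_{i=1}^N\one\{V_i\le Q(a;\hF_i)\}.
\]
This function is non-decreasing and $G(0)=0$. Also $G(1)=1$, because $\hF_i$ has an atom at $V_i$. The levels in the following statements therefore exist.

\begin{theorem}[Guan's Theorem 2.1]\label{thm:main}
Let $Z_1,\ldots,Z_N$ be exchangeable, for instance i.i.d., and let $\tilde\alpha=\min\{a\in\Gamma:G(a)\ge\alpha\}$. Then the events $\{V_N\le Q(\tilde\alpha;\hF_N)\}$ and $\{V_N\le Q(\tilde\alpha;\hF)\}$ coincide and have probability at least $\alpha$.
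\end{theorem}

\begin{remark}
For $H\equiv1$ this is the validity of full CP. The proof is the same for every $H$, so nothing is saved by first reducing LCP to that special case.
\end{remark}

The reason for the theorem is that $\tilde\alpha$ does not depend on which sample is the test sample. Every sample is then covered with the same probability, and that probability must be the mean of $G(\tilde\alpha)$. Inverting the event gives a prediction set.

\begin{corollary}\label{cor:set}
Let $C(X_N)$ consist of those $y$ for which $V_N\le Q(\tilde\alpha;\hF)$ holds when all quantities are computed with $Z_N=(X_N,y)$. Then (\ref{eq:goal}) holds.
\end{corollary}

The same argument gives exact coverage for the randomized rule.

\begin{theorem}[Guan's Theorem 2.6]\label{thm:exact}
In the setting of Theorem \ref{thm:main}, put
\[
a_1=\tilde\alpha,\qquad a_2=\max\{a\in\Gamma:G(a)<\alpha\},\qquad
\lambda=\frac{\alpha-G(a_2)}{G(a_1)-G(a_2)}.
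\]
Given the data, let $A=a_1$ with probability $\lambda$ and $A=a_2$ otherwise. Then $\bP\{V_N\le Q(A;\hF)\}=\alpha$.
\end{theorem}

\section{Local behavior of LCP: A second-moment argument}\label{sec:local}
In this section the data are i.i.d.\ and the score function is fixed, as it is after sample splitting. The localizer is $H(x,x')=\exp\{-d(x,x')/h_n\}$, where $h_n>0$, $d\ge0$ and $d(x,x)=0$. We do not assume that $d$ is a metric, and we allow the value $\infty$. Write $G_v$ and $\tilde\alpha(v)$ for $G$ and $\tilde\alpha$ computed with $v$ in place of $V_N$. The prediction set for the test score is
\[
C_V(X_N)=\{v:v\le Q(\tilde\alpha(v);\hF)\}.
\]
Let $P_x$ be the distribution function of the score given $X=x$. Conditioning on $X_N=x_0$ means that $V_N$ is drawn from $P_{x_0}$, independently of $Z_1,\ldots,Z_n$.

\medskip
\noindent\textbf{Asymptotic conditional coverage.}
Some regularity is necessary for a non-trivial conditional guarantee \citep{vovk2012,lei}. We use the following.

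\begin{assumption}\label{ass}
The feature $X$ takes values in a set $S$, and $P_x$ is continuous for each $x\in S$. There are constants $L>0$ and $\beta\ge0$ such that
\begin{itemize}
\item[(i)] $\sup_v|P_x(v)-P_{x'}(v)|\le L\,d(x,x')$ for all $x,x'\in S$;
\item[(ii)] $\bP\{d(x,X)\le h_n\}\ge h_n^\beta/L$ for all $x\in S$;
\item[(iii)] $h_n\to0$ and $nh_n^\beta\to\infty$.
\end{itemize}
\end{assumption}

Guan's Assumption 5.1 implies this one. It also requires a density bounded below on $S=[0,1]^p$, and $nh_n^\beta/\ln n\to\infty$.

\begin{theorem}[Guan's Theorem 5.2, under weaker assumptions]\label{thm:local}
Under Assumption \ref{ass}, for every $x_0\in S$ and $\varepsilon>0$, as $n\to\infty$,
\begin{align}
\bP\{V_N\in C_V(X_N)\mid X_N=x_0\}&\to\alpha,\label{eq:l1}\\
\bP\{V_N\le Q(\alpha;\hF)\mid X_N=x_0\}&\to\alpha,\label{eq:l2}\\
\bP\{\max_v|\tilde\alpha(v)-\alpha|<\varepsilon\mid X_N=x_0\}&\to1.\label{eq:l3}
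\end{align}
\end{theorem}

As in Guan's proof, we compare the weighted rank of each score with its true conditional rank:
\[
T_i=\sum_{j=1}^N p_{ij}\one\{V_j<V_i\},\qquad U_i=P_{X_i}(V_i).
\]
By (\ref{eq:quantile}), $G(a)$ is the fraction of the $T_i$ that lie below $a$. A small proportion of inaccurate ranks cannot change this fraction much, so a moment bound on each $T_i-U_i$ suffices. Accuracy on average is used in a similar way by \citet{dcp} and \citet{son}.

For the moment bound we split $T_i-U_i$ into noise and bias, as is usual for local averages \citep{stone}. The noise has conditional second moment at most $p_{ii}$. The bias is at most $Lh_n\ln(Np_{ii})$, which is a form of the classical bound $\ln N$ on the entropy of $N$ weights. This step replaces the decomposition into shells. It remains only to bound the mean of $p_{ii}$.

\medskip
\noindent\textbf{A finite-sample bound.}
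The next result is not needed for Theorem \ref{thm:local}. Put
\begin{equation}\label{eq:r}
q_n=\frac{eL}{nh_n^\beta},\qquad r_n=2\sqrt{q_n}+Lh_n\{1+\ln(Nq_n)\}.
\end{equation}

\begin{proposition}\label{prop:rate}
Suppose that Assumption \ref{ass} holds, except possibly (iii). For every $n\ge1$ and $x_0\in S$, conditionally on $X_N=x_0$,
\[
|\bP\{V_N\le Q(\alpha;\hF)\}-\alpha|\le4r_n,\qquad
\bE\max_v|\tilde\alpha(v)-\alpha|\le23r_n,\qquad
|\bP\{V_N\in C_V(X_N)\}-\alpha|\le100r_n.
\]
\end{proposition}

Since $Nq_n\le2eLh_n^{-\beta}$, under (iii) we have $r_n=O\{(nh_n^\beta)^{-1/2}+h_n\ln(1/h_n)\}\to0$. The rate of \citet{min}, stated for $\beta=p$, has an extra factor $\sqrt{\ln n}$ in the first term. We have not optimized the constants.

\section{Discussion}
The two proofs use different parts of the definition of LCP. Marginal coverage needs only that $\tilde\alpha$ is a symmetric function of the data with $G(\tilde\alpha)\ge\alpha$. The grid $\Gamma$ and the minimality of $\tilde\alpha$ matter for the conditional theorem, where they keep $\tilde\alpha$ near $\alpha$.

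The exponential form of the localizer is used in the bias bound, through $d=h_n\ln(1/H)$. Gaussian and box localizers can also be written in this form, but Assumption \ref{ass}(i) is restrictive for the resulting $d$, so they call for a separate bias bound. We have not revisited Guan's fast algorithm or Theorem 5.3 on approximate conditional coverage.

\appendix
\bigskip
\noindent Appendix \ref{app:lemma} states the one lemma needed for Section \ref{sec:local}. Appendix \ref{app:proofs} proves the results of the main text, and Appendix \ref{app:lemmaproof} proves the lemma.

\section{A supplemental Lemma}\label{app:lemma}
In every argument concerning Section \ref{sec:local}, probabilities and expectations are conditional on $X_N=x_0$, and we write $h,q,r$ for $h_n,q_n,r_n$. Since each $P_x$ is continuous, $U_1,\ldots,U_N$ are i.i.d.\ uniform on $[0,1]$ and independent of the features. Define
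\[
D_i=|T_i-U_i|+p_{ii}.
\]

\begin{lemma}\label{lem}
Suppose that Assumption \ref{ass} holds, except possibly (iii). For each $i\le N$ we have $\bE p_{ii}\le q$ and $\bE(D_i^2\mid U_i)\le r^2$. Consequently, for all $a\in\real$ and $c,t>0$,
\begin{equation}\label{eq:near}
\bP\{|U_i-a|\le cD_i\}\le4cr,\qquad \bP\{t\le|U_i-a|\le D_i\}\le2r^2/t .
\end{equation}
\end{lemma}

\section{Proofs of the Theorems and the Proposition}\label{app:proofs}
\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:set}}\label{app:main}
\begin{proof}
Let $I_i=\one\{V_i\le Q(\tilde\alpha;\hF_i)\}$. Interchanging $Z_i$ and $Z_N$ does not change the functions $V$ and $H$. It therefore interchanges the pairs $(V_i,\hF_i)$ and $(V_N,\hF_N)$, and fixes the other pairs and the set $\Gamma$. Hence it fixes $\tilde\alpha$ and turns $I_N$ into $I_i$. By exchangeability $\bE I_i=\bE I_N$ for every $i$, so
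\[
\bE I_N=\bE\Big(\frac1N\sum_{i=1}^N I_i\Big)=\bE\,G(\tilde\alpha)\ge\alpha .
\]
The two events in the theorem coincide by (\ref{eq:quantile}), since $\hF_N$ and $\hF$ give the same mass to $(-\infty,V_N)$. The second event is $\{Y_N\in C(X_N)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
\begin{proof}
The interchange also fixes $a_1$, $a_2$ and $\lambda$. Repeat the proof above with
\[
I_i=\lambda\one\{V_i\le Q(a_1;\hF_i)\}+(1-\lambda)\one\{V_i\le Q(a_2;\hF_i)\}.
\]
The coverage probability is $\bE I_N$, and the average of the $I_i$ is $\lambda G(a_1)+(1-\lambda)G(a_2)=\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{app:local}
\begin{proof}
Let $T_i(v)$ be $T_i$ computed with $v$ in place of $V_N$. For $i\le n$ this replacement moves $T_i$ by at most $p_{iN}\le p_{ii}$, so
\begin{equation}\label{eq:allv}
|T_i(v)-U_i|\le D_i\quad\text{for all } v\in\real,\ i\le n .
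\end{equation}
Thus $\one\{T_i(v)<a\}=\one\{U_i<a\}$ unless $|U_i-a|\le D_i$. Put $W(a)=N^{-1}\sum_{i=1}^N\one\{U_i<a\}$. By (\ref{eq:quantile}),
\[
\max_v|G_v(a)-W(a)|\le\frac1N+\frac1N\sum_{i=1}^n\one\{|U_i-a|\le D_i\}.
\]
By (\ref{eq:near}), the right side has mean at most $1/N+4r\to0$. Also $W(a)\to a$ in probability for $a\in[0,1]$, by the law of large numbers. So for fixed $0<\eta<\min(\alpha,1-\alpha)$, with probability tending to one,
\[
G_v(\alpha-\eta)<\alpha<G_v(\alpha+\eta)\quad\text{for all }v.
\]
The partial sums of $p_{N1},\ldots,p_{NN}$ belong to $\Gamma$ and rise from $0$ to $1$ in steps of at most $p_{NN}$. Since $G_v$ is non-decreasing, the last display implies
\[
\alpha-\eta<\tilde\alpha(v)\le\alpha+\eta+p_{NN}\quad\text{for all }v.
\]
As $\bE p_{NN}\le q\to0$ and $\eta$ is arbitrarily small, this proves (\ref{eq:l3}).

By (\ref{eq:quantile}), the events in (\ref{eq:l1}) and (\ref{eq:l2}) are $\{T_N<\tilde\alpha(V_N)\}$ and $\{T_N<\alpha\}$. We have $T_N-U_N\to0$ in probability by Lemma \ref{lem}, and $\tilde\alpha(V_N)\to\alpha$ in probability by (\ref{eq:l3}). Since $U_N$ is uniform, both events have probability tending to $\alpha$.
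\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}
\begin{proof}
The indicators of $\{T_N<\alpha\}$ and $\{U_N<\alpha\}$ agree unless $|U_N-\alpha|\le D_N$, so (\ref{eq:near}) gives the first bound.

Let $\Delta=\max_v|\tilde\alpha(v)-\alpha|$. Fix $t>0$ and put $M(a)=N^{-1}\sum_{i=1}^n\one\{t\le|U_i-a|\le D_i\}$. By (\ref{eq:allv}), for all $v$ and $a\in[0,1]$,
\[
W(a-t)-M(a)-1/N\le G_v(a)\le W(a+t)+M(a)+1/N .
\]
Consider the event that, for both signs,
\[
p_{NN}\le t,\qquad M(\alpha\pm4t)<t,\qquad |W(\alpha\pm3t)-\bE W(\alpha\pm3t)|<t .
\]
We have $1/N\le\bE p_{NN}\le q\le r^2/4$ and $\bE p_{NN}^2\le q$. By (\ref{eq:near}) and the inequalities of Markov and Chebyshev, the event fails with probability at most
\[
\frac{q}{t^2}+\frac{4r^2}{t^2}+\frac1{2Nt^2}\le\frac{5r^2}{t^2}.
\]
On the event, $1/N\le p_{NN}\le t$. Hence $G_v(\alpha-4t)<\alpha$ if $\alpha-4t\ge0$, and $G_v(\alpha+4t)>\alpha$ if $\alpha+4t\le1$. As in Appendix \ref{app:local}, it follows that $\alpha-4t<\tilde\alpha(v)\le\alpha+5t$ for all $v$. If $\alpha-4t<0$ or $\alpha+4t>1$, the corresponding bound on $\tilde\alpha(v)$ is trivial. Therefore
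\[
\bE\Delta=5\int_0^\infty\bP(\Delta>5t)\,dt\le5\int_0^\infty\min(1,5r^2/t^2)\,dt=10\sqrt5\,r\le23r .
\]

Finally, the indicators of $\{T_N<\tilde\alpha(V_N)\}$ and $\{U_N<\alpha\}$ agree unless $|U_N-\alpha|\le D_N+\Delta$. The variable $\Delta$ depends only on $Z_1,\ldots,Z_n$ and $x_0$, so it is independent of $U_N$. The probability of disagreement is thus at most
\[
\bP\{|U_N-\alpha|\le2D_N\}+\bP\{|U_N-\alpha|\le2\Delta\}\le8r+4\,\bE\Delta\le100r .\qedhere
\]
\end{proof}

\section{Proof of the supplemental Lemma}\label{app:lemmaproof}
\begin{proof}[Proof of Lemma \ref{lem}]
\textbf{The self-weight.} Let $K$ count the indices $j\le n$, $j\ne i$, with $d(X_i,X_j)\le h$. Then $p_{ii}\le e/(1+K)$. Given $X_i$, the count $K$ is binomial with $m\ge n-1$ trials and success probability $\pi\ge h^\beta/L$. A standard computation \citep[cf.][Lemma 4.1]{gyorfi} gives
\[
\bE\Big(\frac1{1+K}\,\Big|\,X_i\Big)=\int_0^1(1-\pi+\pi s)^m\,ds\le\frac1{(m+1)\pi}\le\frac{L}{nh^\beta}.
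\]
Hence $\bE p_{ii}\le q$. Since $p_{ii}\ge1/N$, we also have $Nq\ge1$.

\smallskip
\textbf{Noise and bias.} Write $T_i-U_i=R+b$, where
\[
R=\sum_{j=1}^N p_{ij}\xi_j,\qquad \xi_j=\one\{V_j<V_i\}-P_{X_j}(V_i),\qquad
b=\sum_{j=1}^N p_{ij}\{P_{X_j}(V_i)-P_{X_i}(V_i)\}.
\]
Given $V_i$ and all the features, the $\xi_j$ with $j\ne i$ are independent and centered, and $\xi_i$ is constant. All cross terms in $R^2$ therefore have conditional mean zero. Since $|\xi_j|\le1$ and $p_{ij}\le p_{ii}$,
\[
\bE(R^2\mid V_i,X_1,\ldots,X_N)\le\sum_jp_{ij}^2\le p_{ii}.
\]
For the bias, sum over the $j$ with $H_{ij}>0$, and note that $p_{ij}/H_{ij}=p_{ii}$. Assumption \ref{ass}(i) and Jensen's inequality give
\[
|b|\le Lh\sum_jp_{ij}\ln\frac1{H_{ij}}\le Lh\ln\sum_j\frac{p_{ij}}{H_{ij}}\le Lh\ln(Np_{ii})\le Lh\big\{\ln(Nq)+\sqrt{p_{ii}/q}\big\},
\]
where the last step uses $\ln y\le\sqrt y$.

\smallskip
\textbf{Conclusion.} Let $\|\cdot\|$ be the $L^2$ norm conditional on $U_i$. Since $U_i$ is independent of the features, $\bE(p_{ii}\mid U_i)\le q$. Using also $p_{ii}^2\le p_{ii}$, we obtain
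\[
\|D_i\|\le\|R\|+\|p_{ii}\|+\|b\|\le2\sqrt q+Lh\{\ln(Nq)+1\}=r .
\]
By Markov's inequality, $\bP\{|U_i-a|\le cD_i\mid U_i=u\}\le\min\{1,c^2r^2/(u-a)^2\}$ for almost every $u\in[0,1]$. The integral of the right side over $\real$ is $4cr$. For $c=1$, its integral over $|u-a|\ge t$ is at most $2r^2/t$. This proves (\ref{eq:near}).
\end{proof}

\end{document}
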